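\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}\newcommand{\ee}{\mathbb E}\newcommand{\pp}{\mathbb P}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\om}{\Omega}\newcommand{\dd}{\mathfrak d}\newcommand{\bH}{\mathbf H}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\tr}{Tr}\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\diag}{diag}
\begin{document}
\title[Quantum unique ergodicity on perturbed domains]{Every domain has arbitrarily small perturbations that are quantum unique ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every bounded domain in $\rr^d$, $d\ge2$, has subdomains, arbitrarily close to it in the norm resolvent sense, whose Dirichlet Laplacians are quantum unique ergodic (QUE). If the boundary is smooth, it is enough to remove a totally disconnected set of Hausdorff dimension at most $d-2$ from an arbitrarily thin collar of the boundary. We also show that QUE can be produced by a smooth potential supported in such a collar.
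\end{abstract}
\maketitle

\section{Introduction}

A Dirichlet eigenfunction of a domain is a stationary state of a quantum particle confined to it. If the billiard flow is ergodic, almost all of these states equidistribute in phase space at high energy. This is the quantum ergodicity theorem of Shnirelman, Zelditch and Colin de Verdi\`ere, proved for billiards in \cite{GL,ZZ}; see \cite{N} for a recent survey. When no exceptional states occur, one speaks of \emph{quantum unique ergodicity} \cite{RS}. It holds for Hecke eigenfunctions on compact arithmetic surfaces \cite{Li} and for certain magnetic Laplacians on the torus \cite{MR}. For Euclidean domains the known results are negative: Hassell \cite{Ha} showed that almost every stadium fails to be QUE, and \cite{LL,LZ} refine this.

Chatterjee and Galkowski \cite{CG} proved that on every regular domain there is an operator $S$ of arbitrarily small norm for which $-(I+S)\Delta$ is QUE. Their $S$ mixes eigenfunctions by random rotations, so the perturbed operator is not a differential operator. They asked whether one could perturb the domain instead, and cautioned that this probably should not be expected for arbitrary domains.

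The main result of this paper (Theorem \ref{main}) is that one can, for every bounded domain in every dimension, within the class of regular domains of \cite{CG}. The perturbed operator is then itself a Dirichlet Laplacian.

\section{Results}
\subsection{Definitions}
A domain is a nonempty bounded connected open subset of $\rr^d$, $d\ge2$. As in \cite{CG}, it is \emph{regular} if its boundary has measure zero and Brownian motion started at any boundary point leaves the domain immediately. Functions on a domain are extended by zero, and $R_\om$ is the inverse of the Dirichlet Laplacian $-\Delta_\om$.

\begin{defn}
Unit vectors $f_n\in L^2(\om)$ \emph{equidistribute} if $\la f_n,Af_n\ra$ tends to the average over $\om\times S^{d-1}$ of the principal symbol of $A$, for every classical pseudodifferential operator $A$ of order zero. A self-adjoint operator $P$ on $L^2(\om)$ is \emph{$\kappa$-QUE} if unit vectors with $\|(P-\lambda_n^2)f_n\|=O(\lambda_n^{1-\kappa})$ and $\lambda_n\to\infty$ always equidistribute.
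\end{defn}
Taking the $f_n$ to be eigenfunctions, we see that $\kappa$-QUE implies QUE in the sense of \cite{CG}.

\subsection{The main result}
\begin{thm}\label{main}
For each $d\ge2$ there is $\kappa>0$ with the following property. For every domain $\om\subset\rr^d$, compact set $\mc C\subset\om$ and $\epsilon>0$, there is a regular domain $\om'$ such that:
\begin{enumerate}
\item[(i)] $\mc C\subset\om'\subset\om$ and $\|R_{\om'}-R_\om\|_{L^2\to H^1}\le\epsilon$.
\item[(ii)] $-\Delta_{\om'}$ is $\kappa$-QUE, and in particular QUE.
\end{enumerate}
If $\om$ has $C^\infty$ boundary, one can take $\om'=\om\setminus K$, where $K$ is totally disconnected and has Hausdorff dimension at most $d-2$.
\end{thm}

The dimension $d-2$ cannot be lowered: a closed set of smaller dimension is polar, so removing it does not change the Laplacian, and the ball is not QUE. The boundary of $\om'$ is necessarily rough in our construction. We do not prove that $\om'$ can be chosen Lipschitz or smooth.

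\subsection{Additional results}
The main step is a result of independent interest.
\begin{thm}\label{pot}
Let $\om$ be a domain with $C^\infty$ boundary and let $t_0>0$. There is $V\in C^\infty(\om)$, nonnegative and vanishing at distance at least $t_0$ from $\partial\om$, such that the Dirichlet realization of $-\Delta+V$ is $\kappa$-QUE.
\end{thm}

\subsection{Comparison with previous results}
The construction of \cite{CG}, like the random bases of Zelditch \cite{Z}, uses Haar measure on spectral windows, so each new eigenvector is exactly uniform on a sphere. A local perturbation has too few degrees of freedom for that. Note also that smallness in Theorem \ref{main} is measured by resolvents, because the operator domain changes, whereas \cite{CG} use the $H^2\to L^2$ norm.

Our problem is closer to the weakly disordered Anderson model. There Black, Drogin and Hern\'andez \cite{BDH} proved quantum diffusion by self-consistent equations, and Yang and Yin \cite{YY} proved QUE on discrete tori of dimension $d\ge3$. In those models the disorder fills the space and the background is translation invariant. Here the disorder lies in a shrinking collar, the background dynamics is arbitrary, and one realization must serve all energies.

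Several ideas are borrowed. The exact averaging of Cauchy potentials is due to Lloyd \cite{Ll}, and we combine it with spectral averaging and with Stein's method for concentration \cite{C}. We use the intrinsic freeness theorem of Bandeira, Boedihardjo and van Handel \cite{BBH}, with linearization as in \cite{HT}. The Markov chain in Section \ref{s:eq} is the one that underlies \cite{EKYY,AEK}. The replacement of potentials by holes goes back to Rauch and Taylor \cite{RT} and Cioranescu and Murat \cite{CM}; our use of the torsion function follows Dal Maso and Malusa \cite{DM}.

\subsection{Outline of the proof and organization of the paper}
The potential $V$ is a soft wall carrying two kinds of noise for each dyadic frequency. Smooth Cauchy noise randomizes phases and so cancels the effect of returning waves. This gives a local law (Section \ref{s:loc}). Weak Gaussian noise at the wavelength scale scatters waves in all directions. In Section \ref{s:eq} we replace the Gaussians by free semicircular variables, for which the intensity of a quasimode is nearly invariant under a Markov chain with a spectral gap. This proves Theorem \ref{pot}. In Section \ref{s:dom} we condense $V$, in infinitely many steps, into a Dirichlet condition on a Cantor set, in such a way that each step is a small perturbation at \emph{every} frequency. Section \ref{s:pre} contains the preliminaries, and Appendix \ref{s:app} proves the deterministic estimates.

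\section{Preliminaries}\label{s:pre}
Until the last paragraph of Section \ref{s:dom}, $\om$ has smooth boundary and $\dd(x)=\operatorname{dist}(x,\partial\om)$. Inner products are antilinear in the first slot, $(f,g)=\int fg$, and $Z^T$ is the transpose of $Z$. We let $k$ be a large power of $2$ and $\lambda\in[k,2k]$. For a small $\delta=\delta(d)>0$ put
\begin{gather*}
N_j=k^{\delta^{7-j}}\quad(1\le j\le6),\qquad L=\log^{30}k,\\
\eta=1/N_3,\qquad r_0=1/N_4,\qquad\rho=r_0^{3/2},\qquad\sigma^2=1/(kN_1).
\end{gather*}
Exponents written $C$ depend only on $d$, so $N_j^C\ll N_{j+1}$ and $N_6^C\ll k$. We will have $\kappa=\delta^4$, so that $\eta k=k^{1-\kappa}$.

We write $X\prec Y$ if $\pp(|X|>k^\epsilon Y)=O(k^{-\infty})$ for every $\epsilon>0$, uniformly in all parameters. \emph{Negligible} means $O(k^{-\infty})$. Inequalities between random quantities in Sections \ref{s:pre}--\ref{s:eq} are understood to hold outside events of negligible probability.

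\subsection{The random potential}
We may assume $t_0$ is small. Let $V_0=\chi(\dd)e^{1/\dd}$, where $\chi\ge0$ is smooth, equals $1$ near $0$, and is positive exactly on $[0,t_0)$. Set $V_0=\infty$ outside $\om$.

Fix $\psi\in C_c^\infty(B(0,1))$ with $0\le\psi\le1$ and $\psi=1$ on $B(0,1/2)$. For $p\in\frac\rho{10d}\mathbb Z^d$ with $kN_6\le V_0(p)\le k^2$, let $\psi_p=\psi((\cdot-p)/\rho)$. Let $\zeta_p$ have the Cauchy density $\varkappa/(\pi(\zeta^2+\varkappa^2))$, with $\varkappa=\rho^{-1}\log^2k$, conditioned on $|\zeta_p|\le N_5$.

Fix a real radial $\beta$ with $\hat\beta\in C_c^\infty(B(0,9))$ and $\hat\beta=1$ on $B(0,8)$. The \emph{sites} $x_j$ are the points of $\frac1{3k}\mathbb Z^d$ in
\[
\mc N=\{k^2/L\le V_0\le k^2/4\}.
\]
Let $g_j$ be standard Gaussian variables, and take all variables at all scales to be independent. Define
\begin{gather*}
V^C_k=k\sum_p\zeta_p\psi_p,\qquad V^G_k=\sigma k^2\sum_jg_j\,\beta(k(\cdot-x_j))\,\psi(k^{1/2}(\cdot-x_j)),\\
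V^C=\sum_{k\ge k_0}V^C_k,\qquad V=V_0+V^C+\sum_{k\ge k_0}V^G_k,\qquad\bH=-\Delta+V .
\end{gather*}
The sums are locally finite. On the support of $V_k^C$ we have $V_0^{1/2}/2\le k\le V_0$, and therefore
\begin{equation}\label{VC}
|\partial^\alpha V^C|\le C_\alpha V_0^{1-\delta/4+2\delta^3|\alpha|}.
\end{equation}
Also $|V^G_k|\le k^{-1/3}V_0$ outside an event of negligible probability. So for large $k_0$ the event $|V-V_0|\le V_0/2$ has positive probability. The final realization will be chosen in this event.

\subsection{The operator at frequency $k$}
Let $U=k^2F((V_0+V^C)/k^2)+k^2U_\infty$ on $\rr^d$. Here $F$ is smooth and nondecreasing, $F(s)=s$ for $s\le30$, and $F$ is constant on $[50,\infty]$. The smooth function $U_\infty\ge0$ vanishes near $\overline\om$ and equals $|x|^2$ near infinity. By \eqref{VC},
\begin{equation}\label{U}
|\partial^\alpha U|\le C\min(1+V_0,k^2)\log^{2|\alpha|}k\quad\text{on }\om,\qquad1\le|\alpha|\le10,
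\end{equation}
and $|\partial^\alpha U|\le C_\alpha k^2N_4^{4|\alpha|}$ everywhere for $|\alpha|\ge2$. Put
\[
H=k^{-1}(-\Delta+U-\lambda^2),\qquad W=k^{-1}\sum_{m\le kL}V^G_m,\qquad W'=W-k^{-1}V^G_k .
\]
The operators $H+W$ and $k^{-1}(\bH-\lambda^2)$ agree on $\{V_0\le20k^2\}$, and $\{V_0\ge10k^2\}$ is classically forbidden for both. By Agmon's estimate, a cutoff turns a unit vector with $\|(\bH-\lambda^2)u\|=O(\eta k)$ into one with $\|(H+W)u\|=O(\eta)$, changing it by $o(1)$. For the same reason the resolvents of the two operators at $i\eta$ differ negligibly between sources located in $\{V_0\le k^2\}$.

Define
\[
T^2=\int_L^\infty(H^2+s^2)^{-1}ds\asymp(|H|+L)^{-1},\qquad\|u\|_+=\|T^{-1}u\|,\qquad\|f\|_-=\|Tf\|.
\]
Then $\|u\|\le\|u\|_+\prec\|Hu\|_-+\|u\|$. Further, with $D=-i\nabla$, let
\begin{gather*}
b_y=k^{(d+1)/2}\beta(k(\cdot-y)),\qquad b_j=b_{x_j},\qquad Bu=(\la b_j,u\ra)_j,\\
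\Pi=\hat\beta(D/k),\qquad G^y=k(-\Delta+V_0(y)-\lambda^2-i0)^{-1}.
\end{gather*}
Thus $\la b_y,u\ra=k^{(1-d)/2}\Pi u(y)$ and $\|B\|^2\le Ck$. Suppose that $\omega$ is supported in $\mc N$ and $|\partial^\alpha\omega|\le C_\alpha k^{(1+|\alpha|)/2}$. Since $6\pi>18$, Poisson summation gives
\begin{equation}\label{samp}
3^{-d}k^{-1}B^*\diag(\omega(x_j))B=\Pi\omega\Pi+O(k^{-\infty}).
\end{equation}

\subsection{Semiclassical estimates}
Let $\mc N_0=\{\frac32k^2/L\le V_0\le k^2/5\}$, let $\mathsf p=|\xi|^2+U/k^2$, and put
$\|u\|_p^2=\int_{B(p,2\rho)}(|u|^2+k^{-2}|\nabla u|^2)$.
The following holds for all values of the Cauchy variables.

\begin{prop}\label{semi}
\textup{(a)} $\|1_{B(x,r)}T\|^2\prec kr^2$ for all $x$ and all $r\ge1/k$. In particular $\|b_y\|_-\prec1$.

\textup{(b)} Let $\mc P$ be a $4\rho$-separated set. Suppose that every trajectory of $\mathsf p$ with energy in $[3/4,5]$ spends time $\prec\rho$ in $\bigcup_{p\in\mc P}B(p,3\rho)$ during any time interval of length $1/L$. Then $\sum_{p\in\mc P}\|u\|_p^2\prec\rho\|u\|_+^2$.

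\textup{(c)} $\|u\|_+\prec\|Hu\|_-+\|1_{\mc N_0}u\|$. If $\|u\|=1$ and $\|Hu\|_-\le N_1^{-1/4}$, then
\[
\|1_{\{V_0\ge k^2/5\}}u\|\le C\|1_{\{k^2/20\le V_0\le k^2/5\}}u\|+o(1).
\]

\textup{(d)} Let $r_0\le\ell\le C$. On $B(y,\ell)$ let $U_1$ be real, with $|U_1|\le k^2/2$, $U_1(y)=V_0(y)+O(k^{2-\delta/2})$, and $\ell^{|\alpha|}\partial^\alpha U_1=o(k^2)$ for $1\le|\alpha|\le10$. Let $\im q\le0$ and $|\partial^\alpha q|\le k^{1/100}$ for $|\alpha|\le2$. Put $\Theta(x)=\exp\int\im q\,ds$, where the integral is along the ray from $y$ to $x$ of $|\xi|^2+U_1/k^2$ at energy $\lambda^2/k^2$. There is a function $w$ on $B(y,\ell)$ with
\begin{gather*}
\|(k^{-1}(-\Delta+U_1-\lambda^2)+q)w-b_y\|\le k^{-1/4},\\
|w|+k^{-1}|\nabla w|\le C\Theta\,(k^{-1}+|x-y|)^{-(d-1)/2},\\
\la b_x,w\ra=\la b_x,G^yb_y\ra+O(k^{-\delta/4}).
\end{gather*}
This remains true if $\beta$ is replaced by a Gaussian in the definition of $b_y$. For the original $\beta$ and $|x-y|\ge k^{-1/2}$, we have $|\la b_x,w\ra|\asymp\Theta(x)(k|x-y|)^{-(d-1)/2}$ up to a negligible error.
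\end{prop}

We call $w$ a \emph{spherical wave}. Whenever we use it, $\Theta$ is negligible outside a region of interest, and we cut $w$ off there without further comment.

\subsection{Random matrix estimates}\label{s:rm}
We use three published results on $n\times n$ matrices. The first two are in \cite{Tr}.

\emph{Khintchine.} If $n\le k^C$, then $\|\sum g_iA_i\|\prec\|\sum A_iA_i^*\|^{1/2}+\|\sum A_i^*A_i\|^{1/2}$.

\emph{Chernoff.} If $n\le k^C$ and the $X_i$ are independent with $0\le X_i\le R$, then $\|\sum X_i\|\prec\|\sum\ee X_i\|+R$.

\emph{Intrinsic freeness} \cite[Section 2.1]{BBH}. Let $X=A_0+\sum g_iA_i$ with self-adjoint coefficients, and let $X_{\rm free}=A_0\otimes1+\sum A_i\otimes s_i$, where the $s_i$ are free semicircular variables. Let $\varsigma^2=\|\sum A_i^2\|$, and let $v^2$ be the norm of the matrix $(\tr A_iA_j)_{i,j\ge1}$. With probability at least $1-e^{-s^2}$, the spectrum of $X$ lies within distance $C(\sqrt{v\varsigma}\,\log^{3/4}n+vs)$ of the spectrum of $X_{\rm free}$.

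The projection $P=1(H\le k^4)$ has rank at most $k^C$, and $\|(1-P)T\|\le Ck^{-2}$. Inserting it reduces the operators below to matrices, with errors $O(k^{-1})$.

Call $Z$ \emph{quasi-local} if $\|1_QZ1_{Q'}\|\prec(1+k\operatorname{dist}(Q,Q'))^{-n}$ for every $n$ and all cubes $Q,Q'$ of side $1/k$. Let
\[
\tilde W=W'+\sigma\sum_jg_jb_jb_j^*,
\]
and let $\ee_g$ denote expectation in the Gaussian variables.

\begin{lmm}\label{gauss}
Let $W^\flat$ be $W$, $W'$ or $\tilde W$. Let $f$ and $R$ be independent of the Gaussian variables, with $kR$ quasi-local. Then $k^{-1/2}W^\flat$ is quasi-local, and
\begin{gather*}
\|TW^\flat T\|\prec N_1^{-1/2},\qquad\|W^\flat f\|_-\prec N_1^{-1/2}\|f\|,\\
\|T(W^\flat RW^\flat-\ee_gW^\flat RW^\flat)T\|\prec k^{-1/2}.
\end{gather*}
\end{lmm}
\begin{proof}
Quasi-locality is clear. Write $W^\flat=\sum g_iA_i$, and let $Z$ be any operator that satisfies the bound of Proposition \ref{semi}(a) in place of $T$. A coefficient of scale $m$ is a bump of width $1/m$ and height $h=k^{-1}m^{3/2}N_1(m)^{-1/2}$, where $N_1(m)=m^{\delta^6}$. Since $A_iZZ^*A_i\le\||A_i|^{1/2}Z\|^2|A_i|$, that scale contributes $\prec h^2km^{-2}=m/(kN_1(m))$ to $\sum A_iZZ^*A_i$. The rank one terms contribute $\prec\sigma^2\|B\|^2$. Hence
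\begin{equation}\label{var}
\Big\|\sum A_iZZ^*A_i\Big\|\prec1/N_1 .
\end{equation}
With $Z=T$, Khintchine's inequality gives the first two bounds.

For the third, use Jensen's inequality to replace the expectation by an independent copy, and rotate the two copies by $45^\circ$. It remains to bound $TW_1RW_2T$, where $W_1,W_2$ are independent copies of $W^\flat$. Condition on $W_2$ and put $Z=k^{1/2}RW_2T$. By quasi-locality, $\|Z\|\prec1$ and $Z$ satisfies the bound in (a). So \eqref{var}, applied to $Z$ and to $T$, controls both terms in Khintchine's inequality for $TW_1Z$.
\end{proof}

\section{Concentration of the resolvent}\label{s:loc}
The goal of this section is the following local law.

\begin{thm}\label{local}
Let $W^\flat\in\{W,W'\}$. Let $Z$ be independent of the Gaussian variables and of the Cauchy variables of scale $k$, with $\|Z\|\le1$ and $\im Z\le-\eta$. Let $V_0(y)\le k^2/4$ and $y'\in\rr^d$. If $V_0(y)<2kN_6$, assume also that $Z^T+i\eta$ is negligible on functions supported in $\{V_0\le k^{3/2}\}$. Then $\mc G=(H+W^\flat+Z)^{-1}$ satisfies
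\[
|\la b_y,\mc Gb_{y'}\ra-\la b_y,G^yb_{y'}\ra|\prec N_4^{-1/10}.
\]
The same holds if $\beta$ is replaced by a Gaussian in $b_y$ and $b_{y'}$.
\end{thm}

\begin{proof}
If $v=\mc Gf$, then $\eta\|v\|^2\le\|f\|_-\|v\|_+$, and $\|v\|_+\prec\|f\|_-+\|v\|$ by Lemma \ref{gauss}. Hence $\|\mc Gf\|_+\prec N_3\|f\|_-$. From now on $v=\mc Gb_{y'}$.

\emph{Step 1: a screen around $y$.} For $\ell\in\{r_0,1/L\}$ there is a $4\rho$-separated subset of $\frac\rho{10d}\mathbb Z^d$ with the following property. Every segment of length $\ell$ near $\om$ passes within $\rho/8$ of at least $\log k$ of its points, and within $10\rho$ of at most $\log^3k$ of them. To see this, select lattice points independently with probability $(\rho/\ell)\log^2k$, and keep those with no other selected point within $4\rho$. The outcomes at points $10\rho$ apart are independent, so Chernoff's bound and a net of segments give the claim.

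In \emph{case 1}, when $V_0(y)\ge2kN_6$, take $\ell=r_0$ and keep the points with $r_0\le|p-y|\le3r_0$. In \emph{case 2}, when $V_0(y)<2kN_6$, take $\ell=1/L$ and keep the points with $kN_6^2\le V_0(p)\le kN_6^3$. Discard the boundedly many points within $4\rho$ of $y'$, and call the remaining set $\mc P$.

By \eqref{U}, trajectories deviate from straight segments by $o(\rho)$ while they cross $B(y,4r_0)$ in case 1, and during time $1/L$ near $\mc P$ in case 2. So Proposition \ref{semi}(b) applies to $\mc P$.

Let $H_*$ be $H-i\eta$ with $\zeta_p$ replaced by $-i\varkappa$ for $p\in\mc P$. Let $w$ be the spherical wave from $y$ for $H_*$, so that $H_*w=b_y+e_0$ with $\|e_0\|\le Ck^{-1/4}$. In case 1 we take $U_1=U-k\sum_{p\in\mc P}\zeta_p\psi_p$. In case 2 we take $U_1=0$ and put the potential, cut off to $\{V_0\le2kN_6^3\}$, into $q$. Every ray crosses the core of some $\psi_p$ and is damped there by $e^{-c\varkappa\rho}$. So $w$ is negligible beyond the screen. It does not depend on $(\zeta_p)_{p\in\mc P}$, and its pointwise bound gives
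\begin{equation}\label{spread}
\rho^{-1}\|w\|_p^2\le C(\rho/r_0)^{d-1}\le Cr_0^{1/2},\qquad\sum_{p\in\mc P}\|w\|_p^2\prec\rho .
\end{equation}

\emph{Step 2: a decomposition.} Put $X=(b_y,v)-(w,b_{y'})$. By Proposition \ref{semi}(d), it suffices to show that $X\prec N_3^2r_0^{1/8}$. Pairing the equations for $w$ and $v$ gives
\[
X=-\sum_{p\in\mc P}X_p-\big((W^\flat+Z^T+i\eta)w+e_0,\,v\big),\qquad X_p=(\zeta_p+i\varkappa)(\psi_pw,v).
\]
The last pairing is $\prec N_3r_0^{1/2}$. In case 1 this follows from $\|w\|^2\le Cr_0$ and Lemma \ref{gauss}. In case 2 it follows from the assumption on $Z$, together with the fact that only scales $m\le k^{1/2}N_6^2$ meet the support of $w$, so that $|W^\flat|\le k^{-1/5}$ there.

Let $\chi_p$ be a cutoff supported in $B(p,2\rho)$ and equal to $1$ on $B(p,\rho)$. Then
\[
(H-i\eta)\chi_pw=(\zeta_p+i\varkappa)\psi_pw+[H,\chi_p]w+\chi_p(b_y+e_0).
\]
Pair this with $v$, and note that $\chi_pb_y$ and $\chi_pb_{y'}$ are negligible. We obtain
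\begin{equation}\label{Xp}
|X_p|\prec\rho^{-1}\|w\|_p\|v\|_p+N_3\|w\|_p+k^{-1/5}.
\end{equation}

\emph{Step 3: resampling.} A superscript $p$ means that $\zeta_p$ has been replaced by an independent copy. The operators $\mc G^{-1}$ and $(\mc G^p)^{-1}$ agree on $(1-\chi_p)v$, and $\chi_p$ commutes with $W^\flat$. Therefore
\begin{equation}\label{res}
v^p=(1-\chi_p)v+\mc G^pf_p,\qquad f_p=\chi_pb_{y'}+[H+Z,\chi_p]v .
\end{equation}
By the dual form of Proposition \ref{semi}(b), up to negligible terms,
\[
\|T^pf_p\|\prec\rho^{-1/2}\|v\|_p+\|\chi_pZv\|.
\]
Hence $\sum\|T^pf_p\|^2\prec N_3^2$. Now \eqref{res} gives $\sum|X-X^p|^2\prec N_3^4$ and $\sum\|v^p\|_p^2\prec\rho N_3^4$. Combining these with \eqref{spread} and \eqref{Xp},
\begin{equation}\label{stein}
\sum_p(|X_p|+|X_p^p|)\,|X-X^p|\prec N_3^4r_0^{1/4}.
\end{equation}

\emph{Step 4: $X_p$ is almost centered.} Exchanging the two copies in \eqref{res} shows that
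\[
X_p=(\zeta_p+i\varkappa)(h(\zeta_p),f),\qquad h(\zeta)=\mc G(\zeta)^T\psi_pw,
\]
where $f$ does not depend on $\zeta_p$ and $\|f\|\prec N_3/\rho$. For $\im\zeta\le0$,
\[
\im\la\psi_pw,h\ra\ge\eta\|h\|^2+|\im\zeta|\,\|\psi_p^{1/2}h\|^2 .
\]
So the holomorphic function $\la\psi_pw,h\ra$ has nonnegative imaginary part and is bounded by $\|w\|^2/|\im\zeta|$. By the Herglotz representation, its imaginary part has integral at most $\pi\|w\|^2$ on every horizontal line. Thus $h$ lies in the Hardy space $H^2$ of the lower half-plane, with squared norm at most $CN_3$.

The average of $X_p$ against the untruncated Cauchy law is $\frac\varkappa\pi\int(h(\zeta),f)(\zeta-i\varkappa)^{-1}d\zeta$, which therefore vanishes. Applying Cauchy--Schwarz on $|\zeta|>N_5$, we find that the true average over $\zeta_p$ satisfies $\ee_pX_p\prec N_4^CN_5^{-1/2}$.

\emph{Step 5: moments.} Let $\phi(X)=\bar X|X|^{2n-2}$. Since $X^p$ does not depend on $\zeta_p$,
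\[
\ee X_p\phi(X)=\ee X_p(\phi(X)-\phi(X^p))+\ee(\ee_pX_p)\phi(X^p).
\]
By exchangeability of the two copies, the first term is at most
$C_n\ee(|X_p|+|X^p_p|)|X-X^p||X|^{2n-2}$.
We have $|\mc P|\le N_4^C$, and all moments of the quantities involved are polynomially bounded, so exceptional events contribute negligibly. With $\epsilon=N_3^2r_0^{1/8}$, Steps 2--4 give
\[
\ee|X|^{2n}\prec\epsilon^2\,\ee|X|^{2n-2}+\epsilon\,\ee|X|^{2n-1}+O(k^{-\infty}).
\]
As $n$ is arbitrary, $X\prec\epsilon$.
\end{proof}

\section{Equidistribution for the random potential}\label{s:eq}
\subsection{Reduction to rank one scatterers}
Let $\varphi=\varphi(D/k)$, with $\varphi$ real, radial, supported in $B(0,4)$ and equal to $1$ on $B(0,3)$. Let $kR$ be the Weyl quantization, with parameter $1/k$, of
\[
\frac{1-\varphi(\xi)}{|\xi|^2+(U-V^C_k-\lambda^2)/k^2}.
\]
Then $R$ is real and symmetric, $kR$ is quasi-local, and both $HR$ and $RH$ equal $1-\varphi+O(k^{-3/4})$. Since $\|THRu\|^2\le C\|Ru\|\|HRu\|$, we get
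\begin{equation}\label{high}
\|T(1-\varphi)\|+\|T(1-\Pi)\|\le Ck^{-1/2}.
\end{equation}
Put
\[
Y=\ee_g(WRW-\tilde WR\tilde W),\qquad\mc A=H+W'-Y .
\]
Only the scale $k$ contributes to $Y$. Thus $\|Y\|\le C/N_1$, and $Y$ is negligible on functions supported in $\{V_0\le k^{3/2}\}$. Moreover $Y$ does not depend on the Cauchy variables of scale $k$.

\begin{lmm}\label{rank}
If $\|u\|=1$ and $\|(H+W)u\|=O(\eta)$, there is $\tilde u$ with $\|\tilde u-u\|\prec k^{-1/2}$, $\|\tilde u\|_+\prec1$ and $\|(\mc A+\sigma\sum g_jb_jb_j^*)\tilde u\|_-\prec\eta$.
\end{lmm}
\begin{proof}
By Lemma \ref{gauss}, $\|u\|_+\prec1$. Let $E=W-\tilde W$ and $\tilde u=u+REu$. The first two bounds follow from $\|E\|\prec k^{1/2}$. Because $\hat\beta=1$ on $B(0,8)$, the operator $\varphi E\varphi$ is negligible. Also $(1-\varphi)u=-RWu+O(k^{-3/4})$. So, up to errors $\prec k^{-1/4}$ in $\|\cdot\|_-$,
\[
(H+\tilde W)\tilde u-(H+W)u=-\varphi Eu+\tilde WREu=\varphi ERWu+\tilde WREu .
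\]
By \eqref{high} and $\|ERW\|\prec1$, we may drop the last $\varphi$. The right side becomes $(WRW-\tilde WR\tilde W)u$, which equals $Y\tilde u$ up to the same error, by Lemma \ref{gauss}.
\end{proof}

\subsection{The averaged resolvent}
Let $m_j=\la b_j,G^{x_j}b_j\ra$ and $\gamma_j=\im m_j$. Then $|m_j|\le C$ and $\gamma_j\asymp1$. We identify vectors indexed by sites with diagonal matrices, and set
\[
\mc B=\sigma B,\qquad M=(\mc A-\mc B^*m\mc B)^{-1},\qquad F_{jl}=\sigma^2|\la b_j,Mb_l\ra|^2 .
\]

\begin{lmm}\label{Mlem}
$M$ exists and $\|Mf\|_+\prec N_1\|f\|_-$. If $V_0(y)\le k^2/4$, and $A$ is deterministic and self-adjoint with $\|A\|\le1$, then
\[
\la b_y,Mb_{y'}\ra=\la b_y,G^yb_{y'}\ra+O(\eta^{1/2}),\qquad\la b_j,MAMb_j\ra=O(\eta^{1/3}).
\]
\end{lmm}
\begin{proof}
Let $(\mc A-\mc B^*m\mc B)v=f$. Taking imaginary parts gives $\|\mc Bv\|^2\le C\|f\|_-\|v\|_+$. By \eqref{samp} and \eqref{high},
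\[
\|1_{\mc N_0}v\|^2\le CN_1\|f\|_-\|v\|_++Ck^{-1}\|v\|_+^2.
\]
Also $\|Hv\|_-\prec\|f\|_-+N_1^{-1/2}\|v\|_+$. Proposition \ref{semi}(c) now gives the bound on $v$, and invertibility follows since $H$ has compact resolvent.

Apply Theorem \ref{local} with $Z=-Y-\mc B^*m\mc B-i\eta+sA$, for $s=0$ and, at the sites, for $s=\eta^{1/2}$. The resulting resolvent is $M-sMAM+O(N_1^4\eta)$ from $\|\cdot\|_-$ to $\|\cdot\|_+$. The case $s=0$ gives the first estimate, and subtracting the two cases gives the second.
\end{proof}

Since $M^T=M$, the matrix $F$ is symmetric. The Ward identity
\begin{equation}\label{ward}
\im M=M\mc B^*\gamma\mc BM^*=M^*\mc B^*\gamma\mc BM
\end{equation}
shows that $F\gamma=\gamma+O(\eta^{1/2})$ in the maximum norm.

\begin{lmm}\label{gram}
Let $Q_{jl}=\sigma^2|\la b_j,T^2b_l\ra|^2$ and $N_1\le N\le N_4$. Then $Q=Q'+Q''$ with $Q'$ symmetric, $0\le Q'_{jl}\le N^dk^{-d}$ and $\|Q''\|\prec1/N$.
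\end{lmm}
\begin{proof}
Write $T^2=T_N^2+\int_L^N\im(H-is)^{-1}ds/s$, where $0\le T_N^2\le\min(T^2,1/N)$. Then $\|BT_N^2b_l\|^2\prec k/N$. For $L\le s\le N$, the vector $(H-is)^{-1}b_l$ is within $Ck^{-1/4}$ of a spherical wave, with $\ell=\log^{-3}k$. The pairing of this wave with $b_j$ is $O((1+k|x_j-x_l|)^{-(d-1)/2})$.

Separate the sites with $|x_j-x_l|\le1/N$ from the others. We see that $BT^2b_l$ is the sum of a vector with entries $\prec(N/k)^{(d-1)/2}$ and a vector of squared norm $\prec k/N$. Let $Q''$ consist of the entries of $Q$ that exceed $N^dk^{-d}$. At such entries the second vector dominates, so $Q''$ has row sums $\prec1/N$. Apply Schur's test.
\end{proof}

\subsection{A spectral gap}
\begin{prop}\label{gap}
For all real $f$,
\[
\min_c\sum_j(f_j-c)^2\le N_2^C\,\mc E(f),\qquad\text{where }\ \mc E(f)=\sum_{j,l}F_{jl}(f_j-f_l)^2 .
\]
\end{prop}
\begin{proof}
We compare $M$ with a more strongly damped resolvent, which can be computed. Let $\omega$ be a smooth function supported in $\mc N$, with $1_{\mc N_0}\le\omega\le\bar\omega\le N_2$ and $|\partial^\alpha\omega|\le C_\alpha N_2^{1+|\alpha|}$. Put $\mathsf d_j=3^{-d}k^{-1}\omega(x_j)$ and
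\[
M_\omega=(M^{-1}-iB^*\mathsf dB)^{-1},\qquad K_{jl}=\la b_j,M_\omega b_l\ra .
\]
Let $\mathsf m=\mathsf d^{1/2}BMB^*\mathsf d^{1/2}$, and define $\mathsf m_\omega$ likewise. The resolvent identity gives $1+i\mathsf m_\omega=(1-i\mathsf m)^{-1}$, which is a contraction because $\im\mathsf m\ge0$. Hence
\[
[f,\mathsf m_\omega]=(1-i\mathsf m)^{-1}[f,\mathsf m](1-i\mathsf m)^{-1}.
\]
Taking Hilbert--Schmidt norms,
\begin{equation}\label{comp}
\sum_{j,l}\omega(x_j)\omega(x_l)|K_{jl}|^2(f_j-f_l)^2\le\bar\omega^2\sigma^{-2}\mc E(f).
\end{equation}

Let $v=M_\omega e$. Then $\|\mathsf d^{1/2}Bv\|^2\le\|e\|_-\|v\|_+$. Arguing as in Lemma \ref{Mlem}, we find $\|v\|_+\prec\|e\|_-+\bar\omega^{1/2}\|\mathsf d^{1/2}Bv\|$. So $\|\mathsf d^{1/2}Bv\|^2\prec\bar\omega\|e\|_-^2$.

Let $w_j$ be a spherical wave from $x_j$ for $H-i\omega$. By Lemma \ref{gauss}, \eqref{samp} and \eqref{high}, $M_\omega^{-1}w_j=b_j+e$ with $\|e\|_-\prec N_1^{-1/2}\|w_j\|+k^{-1/4}$. Therefore
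\begin{equation}\label{cheb}
\sum_l\omega(x_l)|K_{lj}-\la b_l,w_j\ra|^2\prec k\bar\omega\,(\|w_j\|^2/N_1+k^{-1/2}).
\end{equation}

\emph{Deep sites.} Call a site \emph{deep} if its distance to $\partial\mc N$ is at least $N_2^{-1/2}$. Choose $\omega=\bar\omega=N_2$ at distance at least $\frac12N_2^{-1/2}$ from $\partial\mc N$. If $j$ is deep, then $\|w_j\|^2\le C/N_2$. By Proposition \ref{semi}(d), \eqref{cheb} and Chebyshev's inequality,
\[
|K_{lj}|^2\ge c(k/N_2)^{1-d}
\]
for all but a fraction $o(1)$ of the sites in $B(x_j,1/N_2)$. Two deep sites $j,j'$ within $1/(2N_2)$ of each other thus have at least $c(k/N_2)^d$ such sites in common. Averaging over these,
\[
(f_j-f_{j'})^2\le C\frac{N_2}k\sum_{i\in\{j,j'\}}\ \sum_{\omega(x_l)=N_2}|K_{li}|^2(f_i-f_l)^2 .
\]
The deep region has one component for each component $\alpha$ of $\partial\om$, and is covered by $O(N_2^d)$ balls of radius $1/(4N_2)$. Sum over pairs, chain overlapping balls, and use \eqref{comp}. This gives constants $c_\alpha$ with
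\begin{equation}\label{deep}
\sum_\alpha\ \sum_{j\text{ deep, near }\alpha}(f_j-c_\alpha)^2\le N_2^C\mc E(f).
\end{equation}

\emph{Different components.} Split the components of $\partial\om$ into two nonempty classes. A shortest segment between the classes runs through $\om$ and meets two components $\alpha,\alpha'$ perpendicularly. Now choose $\omega$ to be a function of $V_0$ that increases from $0$ to $\bar\omega=L$ as $V_0$ goes from $k^2/L$ to $\frac32k^2/L$, and that equals $L$ on $\mc N_0$. Let $J,J'$ be the sites on this ramp with $1\le\omega\le2$ that lie within a small fixed distance of the two endpoints. They are deep, and $|J|,|J'|\ge k^dL^{-C}$.

For $j\in J$, apply Proposition \ref{semi}(d) on a ball containing $\om$, with $U_1$ equal to $U$ cut off to $\{V_0\le4k^2/L\}$. This is allowed by \eqref{U}, and $\Theta$ is negligible where $V_0\ge2k^2/L$. Along the rays from $x_j$ to $J'$ we have $\omega\le2$. So \eqref{cheb} gives $|K_{lj}|^2\ge ck^{1-d}$ for at least half of the $l\in J'$. By \eqref{comp} and \eqref{deep}, $k^d(c_\alpha-c_{\alpha'})^2\le N_2^C\mc E(f)$. Since the splitting was arbitrary, \eqref{deep} holds with a single constant, which we may take to be $0$.

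\emph{The remaining sites.} They form a set $I$ with $|I|\le Ck^dN_2^{-1/2}$. For real $h$, let $X=TB^*hBT$ and $\tilde M=T^{-1}MT^{-1}$. Then
\[
|\la h,Fh\ra|=\sigma^2|\tr X\tilde MX\tilde M^*|\le\|\tilde M\|^2\la h,Qh\ra .
\]
Lemma \ref{gram} with $N=N_2^{1/(4d)}$ shows that $\|1_IF1_I\|=o(1)$. The row sums of $F$ are $\asymp1$, so
\[
c\|1_If\|^2\le\mc E(1_If)\le2\mc E(f)+C\|1_{I^c}f\|^2 .
\]
Together with \eqref{deep}, this completes the proof.
\end{proof}

\subsection{The free model}
Fix a deterministic self-adjoint $A$ with $\|A\|\le1$, and put
\[
\bar A=\tr(A\im M)/\tr(\im M),\qquad A^\circ=A-\bar A .
\]
Here $\im M\ge0$ has finite rank, so $|\bar A|\le1$. We realize $s_j=\ell_j+\ell_j^*$ on the full Fock space, where $\ell_j^*\ell_l=\delta_{jl}$. Let
\[
X_{\rm free}=\mc A+\sigma\sum_jb_jb_j^*\otimes s_j .
\]

\begin{prop}\label{free}
If $\|u\|_+=1$ and $\|X_{\rm free}u\|_-\le3\eta^{1/2}$, then $|\la u,A^\circ u\ra|\le\eta^{1/5}$.
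\end{prop}
\begin{proof}
For a family $x=(x_j)$ of vectors in Fock space, let $\mc Jx=\sum b_j\otimes\ell_jx_j$. Then $\|\mc Jx\|_-\prec\|x\|$, and
\[
X_{\rm free}=\mc A+\mc J\mc B+\mc B^*\mc J^*,\qquad\mc J^*Z\mc J=\diag\la b_j,Zb_j\ra
\]
for every operator $Z$ on $L^2$. Put $\mc V_+=-\mc BM\mc J$ and $\mc V_-=-\mc BM^*\mc J$. For diagonal $f$, we have $\mc V_\pm^*f\mc V_\pm=Ff$, where $Ff$ is the diagonal matrix with entries $\sum_lF_{jl}f_l$.

Let $x=\mc Bu$, and define $x_\pm$ by $x=x_++x_-$ and $2i\gamma x_-=\mc J^*u+mx$. Then $\|x_\pm\|\prec1$. Up to errors $N_1^C\eta^{1/2}$, the equation for $u$ reads
\begin{equation}\label{ueq}
u=-M(\mc Jx+2i\mc B^*\gamma x_-).
\end{equation}
Apply $\mc J^*$, and use $\mc J^*M\mc J=m+O(\eta^{1/2})$. The terms $mx$ cancel, and we get $\gamma x_-=\mc V_-^*\gamma x_-$ up to the same error. Hence
\[
\|\gamma^{1/2}(x_--\mc V_-x_-)\|^2=\la x_-,(\gamma+F\gamma)x_-\ra-2\operatorname{Re}\la\mc V_-^*\gamma x_-,x_-\ra\le N_1^C\eta^{1/2}.
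\]
From now on, $\approx$ denotes equality up to $N_2^C\eta^{1/4}$. Substitute $x_-\approx\mc V_-x_-$ in \eqref{ueq} and use \eqref{ward}. This gives
\begin{equation}\label{split}
u\approx-M\mc Jx_+-M^*\mc Jx_- .
\end{equation}
Applying $\mc B$ shows that also $x_+\approx\mc V_+x_+$. Consequently
\begin{equation}\label{inv}
\la x_\pm,(f-Ff)x_\pm\ra\approx0\qquad\text{whenever }\|f\|_\infty\le N_2^C .
\end{equation}

Now expand $\la u,A^\circ u\ra$ using \eqref{split}. The cross terms involve $\la b_j,MA^\circ Mb_j\ra$, and they are $\approx0$ by Lemma \ref{Mlem} applied to $A$ and to the identity. The other two terms are $\la x_\pm,f^\pm x_\pm\ra$, where
\[
f^+_j=\la b_j,M^*A^\circ Mb_j\ra,\qquad f^-_j=\la b_j,MA^\circ M^*b_j\ra .
\]
By \eqref{ward}, $\sum\gamma_jf_j^\pm=\sigma^{-2}\tr(A^\circ\im M)=0$.

Let $\gamma'=F\gamma$. The stochastic matrix $\mathsf P_{jl}=F_{jl}\gamma_l/\gamma'_j$ is reversible for the weights $\gamma_j\gamma_j'\asymp1$. It has $O(k^d)$ states, and its spectral gap is at least $N_2^{-C}$ by Proposition \ref{gap}. The vector $f^\pm/\gamma'$ has mean zero for these weights. So
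\[
h=\int_0^\infty e^{-s(1-\mathsf P)}(f^\pm/\gamma')\,ds
\]
satisfies $\|h\|_\infty\le N_2^C$ and $(1-\mathsf P)h=f^\pm/\gamma'$. That is, $f^\pm=(1-F)(\gamma h)+(\gamma'-\gamma)h$. By \eqref{inv}, $\la x_\pm,f^\pm x_\pm\ra\approx0$.
\end{proof}

\begin{prop}\label{que}
Outside an event of negligible probability, every unit vector with $\|(H+W)u\|=O(\eta)$ satisfies $|\la u,Au\ra-\bar A|\le\eta^{1/6}$.
\end{prop}
\begin{proof}
Condition on everything except the Gaussian variables of scale $k$. We first remove the few directions of the noise that obstruct freeness. Apply Lemma \ref{gram} with $N=N_4$, and let $S$ be the spectral projection of $Q'$ for $[1/N_4,\infty)$. Then
\[
S_{jj}\le N_4^2\sum_l(Q'_{jl})^2\le N_4^Ck^{-d}.
\]
Hence $\|\sigma B^*\diag(Sg)B\|\le N_4^Ck^{(1-d)/2}\le k^{-1/4}$, and the same bound holds with $s$ in place of $g$. With $P$ as in Section \ref{s:rm}, let
\[
\mathsf X=PT\big(\mc A+\sigma B^*\diag((1-S)g)B\big)TP,\qquad\mathsf A=PTA^\circ TP .
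\]
For $\mathsf X$ we have $\varsigma\prec1$ by \eqref{var}, and $v^2\le\|(1-S)Q(1-S)\|\prec1/N_4$. Inserting $P$ and $1-S$ changes both the Gaussian and the free equation by $O(k^{-1/4})$.

Put $\epsilon=\eta^{1/2}$ and $\theta=\eta^{1/5}$. By Proposition \ref{free}, $\pm\mathsf A\le\theta+\epsilon^{-2}\mathsf X_{\rm free}^2$. For $2\theta\le t\le3$, consider
\[
\mathsf Y_t=\begin{pmatrix}\frac\epsilon2(t\mp\mathsf A)&\mathsf X\\ \mathsf X&-\frac\epsilon2\end{pmatrix}.
\]
For $|\mu|\le\epsilon\theta/4$, the Schur complement $\frac\epsilon2(t\mp\mathsf A)-\mu+\mathsf X_{\rm free}^2/(\frac\epsilon2+\mu)$ is strictly positive. So the free version of $\mathsf Y_t$ has no spectrum in $[-\epsilon\theta/4,\epsilon\theta/4]$. Since $N_4^{-1/5}\ll\epsilon\theta$, intrinsic freeness and a net in $t$ show that $\mathsf Y_t$ is invertible for all these $t$.

The Schur complement $\frac\epsilon2(t\mp\mathsf A)+\frac2\epsilon\mathsf X^2$ is thus invertible for all these $t$. It is positive at $t=3$, and hence also at $t=2\theta$. Therefore $\pm\mathsf A\le2\theta+4\epsilon^{-2}\mathsf X^2$. Test this on $PT^{-1}\tilde u$, with $\tilde u$ from Lemma \ref{rank}.
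\end{proof}

\begin{proof}[Proof of Theorem \ref{pot}]
Consider the observables $A=\operatorname{Re}(\Pi\,a\,\vartheta(D/k)\Pi)$, where $a$ is real, bounded and supported in $\{V_0\le k^2/4\}$, and $\vartheta\in C_c^\infty(\rr^d)$ is real. The kernel of $\Pi(\im M)\Pi$ is $k^{d-1}\im\la b_y,Mb_{y'}\ra$. By Lemma \ref{Mlem},
\begin{equation}\label{trace}
\tr(A\im M)=\frac{\pi k}{(2\pi)^d}\iint a(y)\vartheta(\xi/k)\,\delta_0(|\xi|^2+V_0(y)-\lambda^2)\,dy\,d\xi+o(k^{d-1}).
\end{equation}
We use a countable dense family of fixed pairs $(a,\vartheta)$ with $a\in C_c^\infty(\om)$. We also use $\Pi a_1\Pi$ and $\Pi a_2\Pi$, where $a_1$ and $a_2$ are the indicators of $\{V_0\le k^2/4\}$ and $\{k^2/20\le V_0\le k^2/5\}$. Take nets of mesh $k^{-C}$ in $\lambda,y,y'$ and apply the Borel--Cantelli lemma. Almost surely, for each of these observables, \eqref{trace} and Proposition \ref{que} hold for all large $k$ and all $\lambda$.

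Let $u$ run through a sequence of normalized quasimodes. By \eqref{trace} there are numbers $c_\lambda>0$ such that, for each fixed $(a,\vartheta)$,
\[
\la u,Au\ra=c_\lambda\Big(\int a\,dy\int_{S^{d-1}}\vartheta(\lambda\xi/k)\,dS(\xi)+o(1)\Big)+o(1),
\]
where $dS$ has mass one. In the same way,
\[
\int a_1|u|^2=c_\lambda(|\om|+o(1))+o(1),\qquad\int a_2|u|^2=o(c_\lambda)+o(1).
\]
The first of these shows that $c_\lambda$ is bounded. The second, with Proposition \ref{semi}(c), shows that the mass of $u$ in $\{V_0\ge k^2/5\}$ tends to zero. Hence $c_\lambda\to1/|\om|$.

On compact subsets of $\om$, the frequencies of $u$ are $\lambda(1+o(1))$. Taking $\vartheta$ homogeneous of degree zero on $\{1/2\le|\xi|\le3\}$, we see that every defect measure equals the uniform probability measure on $\om\times S^{d-1}$. No mass is left for the boundary.
\end{proof}

We record one more almost sure property. Let $z=\lambda^2+i\eta k$ and
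\[
G=(\bH-z)^{-1},\qquad\tilde G=e^{-2(\bH-z)/k^2}G .
\]
Let $G_0,\tilde G_0$ be the same functions of $-\Delta$ on $\rr^d$. For every $\mc K\Subset\om$ and all large $\lambda$,
\begin{equation}\label{kernel}
|\tilde G(x,y)-\tilde G_0(x,y)|\le k^{d-2}N_4^{-1/11},\qquad x,y\in\mc K .
\end{equation}
Indeed, by the Feynman--Kac formula, $e^{-\bH/k^2}\delta_y$ is within $O(k^{d/2-2})$ in $L^2$ of the Gaussian $e^{\Delta/k^2}\delta_y$. Since $\|G\|\le N_3/k$, \eqref{kernel} follows from Theorem \ref{local} with $Z=-i\eta$ and Gaussian sources.

\section{Construction of the perturbed domain}\label{s:dom}
Fix a realization of $V$ that satisfies Theorem \ref{pot}, \eqref{kernel} and $|V-V_0|\le V_0/2$. Let $\mathfrak g(r)=r^{2-d}$ for $d\ge3$, and $\mathfrak g(r)=\log(1/r)$ for $d=2$. Given $A\ge1$, $\tau\in(0,1)$ and a small $a>0$, put $\alpha=Aa^d$ and define $r$ by $\alpha\,\mathfrak g(r)=\tau$. Then $r/a\to0$ as $a\to0$.

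Let $\mc Q$ be a family of cubes of the grid $a\mathbb Z^d$. For $Q\in\mc Q$, let $x_Q$ be a point of the concentric cube of side $a/2$. Define the \emph{bumps}
\[
w_Q=\frac{\alpha}{|B(0,r)|}1_{B(x_Q,r)}\le C\tau r^{-2},\qquad w=\sum_{Q\in\mc Q}w_Q .
\]

\begin{lmm}\label{bumps}
Given $\mc K\Subset\om$, $A$ and $\tau$, there is $\Lambda$ with the following property. For all small $a$ and every family $\mc Q$ of cubes in $\mc K$, the $x_Q$ can be chosen so that
\[
\|w^{1/2}Gw^{1/2}\|\le C_d\,\tau\qquad\text{for all }\lambda\ge\Lambda .
\]
\end{lmm}
\begin{proof}
The kernel of $(\bH+k^2)^{-1}$ is dominated by the free one. By Schur's test,
\[
\|w^{1/2}(\bH+k^2)^{-1}w^{1/2}\|\le C\tau+CAk^{-2}.
\]
Since $|G-\tilde G|\le C(\bH+k^2)^{-1}$ in the functional calculus, it suffices to treat $\tilde G$. If $ka\le1$, Schur's test also gives $\|w^{1/2}e^{-\bH/k^2}\|^2\le CA$, and so $\|w^{1/2}\tilde Gw^{1/2}\|\le CAN_3/k$. Assume now that $ka>1$, so that $|\mc Q|\le Ck^d$.

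We claim that the blocks $\mc T_{QQ'}=w_Q^{1/2}\tilde Gw_{Q'}^{1/2}$ satisfy
\begin{equation}\label{blocks}
\|\mc T_{QQ}\|\le C\tau,\qquad\|\mc T_{QQ'}\|\le\eta^{1/2}\quad(Q\ne Q').
\end{equation}
We use two bounds for the free resolvent. The first is $|\tilde G_0(x,y)|\le Ck^{d-2}(1+k|x-y|)^{-1/2}$. The second is the Agmon--H\"ormander estimate \cite{AH}: $\|1_BG_01_{B'}\|\le C(rr')^{1/2}/k$ for balls of radii $r,r'\ge1/k$.

Suppose that $kr\le N_3^2$. Then $\alpha k^{d-2}\le N_3^{2d}$, so by \eqref{kernel} we may replace $\tilde G$ by $\tilde G_0$ with an error at most $\eta$. The diagonal blocks are then at most $C\tau$, by the first bound if $kr\le1$ and by the second otherwise. The other blocks are at most $C\alpha k^{d-2}(ka)^{-1/2}$. This is at most $CA/k$ if $ka\le k^{1/d}$, and at most $CN_3^{2d}k^{-1/(2d)}$ otherwise.

Suppose that $kr>N_3^2$. For a cutoff $\chi\in C_c^\infty(\om)$ equal to $1$ near $\mc K$, we have $\chi G=G_0(\chi+([-\Delta,\chi]-\chi V)G)$. Also $\|\nabla Gf\|\le Ck\|Gf\|+\|f\|/k$. So for balls $B,B'\subset\mc K$ of radius $r$,
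\[
\|1_BGf\|\le\|1_BG_0\chi f\|+C_{\mc K}r^{1/2}(\|Gf\|+k^{-2}\|f\|).
\]
This gives first $\|1_BG\|\le C_{\mc K}r^{1/2}N_3/k$, and then, by symmetry, $\|1_BG1_{B'}\|\le C_{\mc K}rN_3/k$. All blocks are therefore $O(N_3/(kr))=O(\eta)$. This proves \eqref{blocks}. From $\eta kG^*G=\im G$ we also get $\|\tilde Gw_Q^{1/2}\|^2\le CN_3/k$.

Now choose the $x_Q$ independently and uniformly, so that $\ee w_Q\le CA1_Q$. Up to a negligible error, $\tilde G$ may be restricted to the range of $1(\bH\le k^3)$, which has dimension at most $k^C$. Fix $I\subset\mc Q$, let $w_I=\sum_{Q\in I}w_Q$, and put $Z=\tilde Gw_{I^c}^{1/2}$. The matrix Chernoff bound, applied to sums over $I^c$, gives
\[
\|Z\|^2\prec N_3/k,\qquad\|w_Q^{1/2}Z\|^2\prec\eta\quad(Q\in I).
\]
Condition on $(x_Q)_{Q\in I^c}$ and apply it once more, to $\sum_{Q\in I}Z^*w_QZ$ with the summands truncated at the level just found. We obtain $\|w_I^{1/2}\tilde Gw_{I^c}^{1/2}\|\prec\eta^{1/2}$.

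The off-diagonal part of $w^{1/2}\tilde Gw^{1/2}$ is four times the average of $w_I^{1/2}\tilde Gw_{I^c}^{1/2}$ over all subsets $I$. By Jensen's inequality for moments, it too is $\prec\eta^{1/2}$. These bounds are uniform in $a$, and $w^{1/2}Gw^{1/2}$ is $k^C$-Lipschitz in $\lambda\in[k,2k]$. A union bound over nets in $\lambda$ and over dyadic $k\ge\Lambda/2$ completes the proof.
\end{proof}

The \emph{torsion function} of a nonnegative potential, or of an open subset of $\om$, is the image of $1$ under the inverse of the corresponding Dirichlet operator. We use the following fact about $\gamma$-convergence \cite[Section 2.5]{BBV}: within this class, convergence of torsion functions in $L^1(\om)$ implies convergence of the inverses in operator norm on $L^2(\om)$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the induction.} Let $\mc K_j=\{\dd>2^{-j}\}$ and $\tau_j=\tau_0j^{-1/2}$, with $\tau_0$ small. We construct locally bounded potentials $V^{(j)}\ge0$, with $V^{(1)}=V$ and $V^{(j)}=V$ outside $\mc K_j$. Let $R_j=(-\Delta+V^{(j)})^{-1}$ and $u_j=R_j1$. The function $u_j$ is continuous and positive, and $u_j\le C\dd$.

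Given $V^{(j)}$, put $A=1+\sup_{\mc K_j}V^{(j)}$. Take $\Lambda_j$ from Lemma \ref{bumps} for $\mc K_j$, $A$ and $\tau_j$, so large that also $\Lambda_j\ge1+\Lambda_{j-1}$ and $\Lambda_j^{1/2}\ge\sup_{\mc K_j}V$. Choose $\epsilon_j>0$ so that a torsion function within $\epsilon_j$ of $u_j$ in $L^1$ has its inverse operator within $\Lambda_j^{-10}$ of $R_j$.

For small $a$, select cubes in the interior of $\mc K_j\cap\{V^{(j)}>0\}$ so that $A\sum_Q1_Q\to V^{(j)}1_{\mc K_j}$ weak-$*$ as $a\to0$. Choose the bumps by Lemma \ref{bumps}, and set
\begin{gather*}
\nu=V^{(j)}u_j1_{\mc K_j},\qquad\nu'=\sum_Qu_j(x_Q)w_Q,\qquad\mc R=(-\Delta+V1_{\om\setminus\mc K_j})^{-1},\\
u_{j+1}=u_j+\mc R(\nu-\nu'),\qquad V^{(j+1)}=V1_{\om\setminus\mc K_j}+\nu'/u_{j+1}.
\end{gather*}
The kernel of $\mc R$ is continuous off the diagonal and is dominated by the Green function of $\om$. Also $\nu'\to\nu$ weakly, and the bumps are $a/2$-separated. Hence, uniformly in $x$ as $a\to0$,
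\begin{equation}\label{corr}
u_{j+1}(x)=u_j(x)-u_j(x_Q)\,\mc Rw_Q(x)+o(1).
\end{equation}
Here $Q$ is the cube containing $x$, and the middle term is absent if $Q$ was not selected.

We have $0\le\mc Rw_Q\le C\tau_j$. Since $\mc R$ dominates the Green function of $Q$, we also have $\mc Rw_Q\ge c\tau_j$ on the bump. So on the bumps
\[
u_j/2\le u_{j+1}\le(1-c\tau_j)u_j,\qquad0\le\nu'/u_{j+1}\le3w,
\]
and $u_{j+1}$ is indeed the torsion function of $V^{(j+1)}$. Moreover $u_{j+1}\to u_j$ in $L^1$. Fix $a$ so small that the error in \eqref{corr} is at most $2^{-j}$, and
\begin{equation}\label{small}
\|u_{j+1}-u_j\|_{L^1}\le2^{-j}\min_{i\le j}\epsilon_i,\qquad|\mc Q|\,r^{d-2+1/j}\le2^{-j},\qquad a\le2^{-j}.
\end{equation}

\emph{Step 2: the limit is a domain.} The sets $E_j=\overline{\{V^{(j)}>0\}}$ decrease. Let $K=\om\cap\bigcap_jE_j$ and $\om'=\om\setminus K$. The set $K\cap\mc K_j$ is covered by the disjoint closed bumps of step $j$. By \eqref{small}, $K$ is totally disconnected and has dimension at most $d-2$. Therefore $\om'$ is connected and its boundary has measure zero. Also $\om'\supset\{\dd>t_0\}$.

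The numbers $e_j=\sup_{E_j}u_j$ satisfy $e_{j+1}\le\max((1-c\tau_j)e_j,\,C2^{-j})$, so $e_j\le Ce^{-c\sqrt j}$. By \eqref{corr}, $|u_{j+1}-u_j|\le Ce_j+2^{-j}$. Thus $u_j$ converges uniformly to a continuous function $u_\infty\ge0$ that vanishes on $\partial\om'$. On any compact subset of $\om'$ the potentials $V^{(j)}$ eventually vanish, so $-\Delta u_\infty=1$ in $\om'$.

Hence $u_\infty$ is the torsion function of $\om'$. It is also a barrier at every boundary point, so $\om'$ is regular. By \eqref{small}, $\|R_{\om'}-R_j\|\le\Lambda_j^{-10}$ for every $j$.

\emph{Step 3: equidistribution.} Let $\|f\|=1$ and $\|(\Delta_{\om'}+\lambda^2)f\|=O(\eta k)$, where $\Lambda_j\le\lambda<\Lambda_{j+1}$. Put $v=R_{j+1}(-\Delta_{\om'}f)$. Then $\|v-f\|=O(\lambda^{-8})$. With $V'=V^{(j+1)}1_{\mc K_j}\le3w$, we have
\[
(\bH+V'-\lambda^2)v=h,\qquad\|h\|=O(\eta k),
\]
because $V1_{\mc K_j}\le\lambda^{1/2}$. Equivalently,
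\[
v=v_1-GV'v,\qquad v_1=G(h-i\eta kv).
\]
By Lemma \ref{bumps}, $\|V'^{1/2}GV'^{1/2}\|\le C\tau_j\le1/2$. It follows that $\|V'^{1/2}G\|^2$ and $\|GV'^{1/2}\|^2$ are at most $C\tau_j/(\eta k)$. Therefore
\[
\|V'^{1/2}v\|\le2\|V'^{1/2}v_1\|=O\big((\tau_j\eta k)^{1/2}\big),\qquad\|v-v_1\|=O(\tau_j).
\]
Finally $\|(\bH-\lambda^2)v_1\|=O(\eta k)$, so the $v_1$ equidistribute by Theorem \ref{pot}. As $\tau_j\to0$, so do the $f$. This proves (ii) for smooth $\om$.

\emph{Step 4: general domains.} Let $\om$ be any domain. Choose a smooth domain $\om_1$ with $\mc C\subset\om_1\Subset\om$, and apply the construction to $\om_1$ with $t_0<\operatorname{dist}(\mc C,\partial\om_1)$. In all cases, if $\mc C^\circ$ is the interior of $\mc C$, then
\[
\|\nabla(R_\om-R_{\om'})f\|^2=\la f,(R_\om-R_{\om'})f\ra\le\la f,(R_\om-R_{\mc C^\circ})f\ra .
\]
The compact operators $R_\om-R_{\mc C^\circ}$ decrease to zero as $\mc C$ exhausts $\om$, and so they tend to zero in norm. Enlarging $\mc C$ at the outset gives (i).
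\end{proof}

\appendix
\section{Proof of the semiclassical estimates}\label{s:app}

\begin{proof}[Proof of Proposition \ref{semi}(a)]
Fujiwara \cite{F} proved the following. If all derivatives of order at least two of a real potential $U_2$ are bounded, then $\|e^{is(-\Delta+U_2)}\|_{L^1\to L^\infty}\le C|s|^{-d/2}$ for $|s|\le c$, with constants depending only on these bounds. By \eqref{U} and the line following it, this applies after dilating $x$ by $(k\log^2k)^{1/2}$. It gives
\[
\|1_{B(x,r)}e^{isH}1_{B(x,r)}\|\le C\min\big(1,(kr^2/|s|)^{d/2}\big),\qquad|s|\le c\log^{-2}k .
\]
Now $T^2=\int\mathsf k(s)e^{isH}ds$, where $\mathsf k(s)=\int_L^\infty e^{-t|s|}dt/(2t)$. This function has a logarithmic singularity at $0$, and its integral outside the stated range of $s$ is negligible. Integrating in $s$ proves (a), since $d\ge2$.
\end{proof}

For (b) and (c) we use the Weyl calculus with parameter $1/k$, for symbols with $|\partial^\alpha b|\le C_\alpha k^{(1+|\alpha|)/10}$; see \cite[Chapter 4]{Zw}. For compactly supported $b$,
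\[
i[H,\operatorname{Op}b]=\operatorname{Op}\{\mathsf p,b\}+O(k^{-1/2}),
\]
and the sharp G\aa rding inequality holds with error $O(k^{-1/2})$. By ellipticity, functions in the range of $1(|H|\le2k^{1/2})$ are microlocalized to the shell $|\mathsf p-\lambda^2/k^2|\le1/100$, up to $O(k^{-1/2})$. All symbols below are cut off near this shell.

\begin{proof}[Proof of Proposition \ref{semi}(b)]
Let $\chi$ be a cutoff equal to $1$ on $\bigcup B(p,2\rho)$ and supported in $\bigcup B(p,3\rho)$. Let $\theta\in C_c^\infty(-1,1)$ with $\theta(0)=1$. Put $b=\int_0^\infty\theta(Ls)\chi(x(-s))\,ds$, where $x(s)$ is the projection of the flow of $\mathsf p$. By \eqref{U} and Gronwall's inequality, $b$ is an admissible symbol. The hypothesis gives $b\prec\rho$ and $\{\mathsf p,b\}-\chi\prec\rho$.

Let $v$ lie in the range of $1(E\le H<E+1)$, with $|E|\le k^{1/2}$. Then $|\la v,[H,\operatorname{Op}b]v\ra|\prec\rho\|v\|^2$, and so $\sum_p\|v\|_p^2\prec\rho\|v\|^2$. Summing over integers $E$ by Cauchy--Schwarz costs a logarithm. The remaining part $u'$ of $u$ satisfies $\|u'\|^2+k^{-2}\|\nabla u'\|^2\le Ck^{-1/2}\|u\|_+^2$.
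\end{proof}

\begin{proof}[Proof of Proposition \ref{semi}(c)]
Let $b_1=\chi_1\,x\cdot\xi$ and $b_2=\chi_2\nabla\dd\cdot\xi$, where $\chi_1,\chi_2$ are functions of $V_0$. The first falls from $1$ to $0$ on $[2k^2/L,4k^2/L]$, and the second rises from $0$ to $1$ on $[k^2/16,k^2/8]$. We compute on the shell. Where $V_0\le2k^2/L$, \eqref{U} gives
\[
\{\mathsf p,b_1\}=2|\xi|^2-x\cdot\nabla U/k^2\ge1 .
\]
Where $V_0\ge k^2/8$, \eqref{VC} gives
\[
\{\mathsf p,b_2\}=-\nabla\dd\cdot\nabla U/k^2+O(1)\ge c\log^2k .
\]
In the two transition layers, which lie well inside $\mc N_0$, the brackets are $O(\log^2k)$. Elsewhere they vanish.

G\aa rding's inequality for $b_1+b_2$ yields $\|v\|\prec\|Hv\|+\|1_{\mc N_0}v\|$ for $v=1(|H|\le L)u$. Since $\|u-v\|_+\le C\|Hu\|_-$, the first claim follows. For the second, take $v=1(|H|\le1)u$, so that $\|u-v\|=o(1)$. Use $b_2$ alone and divide by $\log^2k$.
\end{proof}

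\begin{proof}[Proof of Proposition \ref{semi}(d)]
This is the first term of Hadamard's construction. Let $n^2=(\lambda^2-U_1)/k^2$ and $n_0=n(y)$. After rescaling the ball to unit size, the metric $n^2dx^2$ is $C^{10}$-close to a constant one. Its distance function $\phi$ from $y$ therefore has $\phi^2\in C^6$ and $|\nabla\phi|=n$.

Let $\Phi$ be the outgoing radial solution of $(-\Delta-1)\Phi=n_0^{-2}\beta(\cdot/n_0)$. As a function of the radius $s$, it is bounded and satisfies
\[
\Phi=c_0e^{is}s^{-(d-1)/2}+O(s^{-(d+1)/2}),\qquad\Phi'-i\Phi=O((1+s)^{-(d+1)/2}),
\]
with $|c_0|\asymp1$. Let $a$ solve
\[
2\nabla\phi\cdot\nabla a+\big(\Delta\phi-(d-1)n^2/\phi\big)a=-iqa,\qquad a(y)=1 .
\]
The coefficient in parentheses is $O(1/\ell)$. Hence $|a|\asymp\Theta$, $|\nabla a|\le k^{1/40}\Theta$ and $|\nabla^2a|\le k^{1/20}\Theta/\phi$.

Put $w=k^{(d-1)/2}a\,\Phi(k\phi)$, with $a$ interpolated to the constant $1$ where $\phi\le1/k$. Away from that region, the operator in (d) maps $w$ to
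\[
k^{(d-1)/2}\Big(ka\frac{n^2}{n_0^2}\beta(k\phi/n_0)+qa(\Phi+i\Phi')-k^{-1}\Phi\Delta a\Big).
\]
This differs from $b_y$ by $O(k^{(d-1)/2+1/20}(1+k\phi)^{-(d+1)/2})$, and the same bound holds in the interpolation region. The $L^2$ norm of the error is $O(k^{-9/20})$. The pointwise bound on $w$ is immediate.

For $|x-y|\le k^{-3/4}$, the pairing $\la b_x,w\ra$ agrees up to $O(k^{-1/4})$ with its value for the constant potential $U_1(y)$. For larger $|x-y|$, both are $O(k^{-1/8})$. The constant coefficient value is H\"older continuous of order $1/2$ in $n_0$, uniformly in $x$. So replacing $U_1(y)$ by $V_0(y)$ costs $O(k^{-\delta/4})$.

Finally, let $|x-y|\ge k^{-1/2}$. Within distance $k^{-0.9}$ of $x$, the function $w$ is a plane wave of frequency at most $3k$, up to a relative error $o(1)$. As $\hat\beta=1$ at such frequencies, $\la b_x,w\ra=(1+o(1))k^{(1-d)/2}w(x)$ up to a negligible error.
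\end{proof}

\end{document}
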